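\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumitem,algorithm,algorithmic}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{infthm}{Theorem}
\renewcommand{\theinfthm}{\Alph{infthm}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dbar}{\overline{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\hh}{\widehat{h}}

\title{Optimal Bidirectional Probability Estimation in Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cost of estimating a multi-step transition probability of a Markov chain. The task is to find, within error $\max\{\epsilon p,\delta\}$, the probability $p$ of being at a target state $\ell$ steps after leaving a given source distribution. For chains of average degree $\dbar$, Banerjee and Lofgren achieved time $\widetilde O(\epsilon^{-1}\ell^{3/2}(\dbar/\delta)^{1/2})$, averaged over targets. We show that for $\delta\le\epsilon$ the optimal time is
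\[
\Theta\Big(\ell\cdot\min\Big\{\frac1{\epsilon\delta},\ \Big(\frac{\dbar}{\epsilon\delta}\Big)^{1/2},\ \Big(\frac{\dbar}{\delta}\Big)^{2/3}\Big\}\Big),
\]
with no logarithmic factors, where each target may come with its own source. Our estimator is unbiased and returns all lengths up to $\ell$ in this time. We then remove the need for sparsity. If in-neighbor lists are sorted and matrix entries can be looked up, then time $\widetilde O(\ell\min\{(\epsilon\delta)^{-2/3},1/\delta\})$ suffices for every chain. With this access, the better of our two algorithms is optimal up to logarithmic factors.
\end{abstract}

\section{Introduction}

Stationary probabilities, heat kernels and many network centralities are built from the multi-step transition probabilities of a Markov chain. We study the problem of estimating one such probability, called \emph{MSTP-estimation} by Banerjee and Lofgren~\cite{BL}. The input is a transition matrix $P$ on a set $\cS$ of $n$ states, a source distribution $\sigma$, a target $t$ and a length $\ell\ge1$. With $e_t$ the indicator column vector of $t$, put
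\[
h_k:=P^ke_t,\qquad p^k:=\langle\sigma,h_k\rangle,\qquad p:=p^\ell .
\]
Thus $h_k[v]$ is the probability of moving from $v$ to $t$ in $k$ steps. As in~\cite{BL}, we want an estimate $\hp$ with
\begin{equation}\label{eq:goal}
|\hp-p|<\max\{\epsilon p,\delta\}.
\end{equation}
Since $p\le1$, we may assume $0<\delta\le\epsilon\le1$. An algorithm is \emph{correct} if \eqref{eq:goal} holds with probability at least $3/4$ on every input. Its \emph{average time} is its expected running time for a uniformly random target. Unless we say otherwise, each target may be paired with its own source; the bound of~\cite{BL} also holds in this sense. We write $\dbar$ for the number of nonzero entries of $P$ divided by $n$. Both $n$ and $\dbar$ are known to the algorithm.

We consider two kinds of access to the chain, each with unit-cost operations.
\begin{itemize}[nosep,leftmargin=*]
\item \textbf{List access.} We can sample from $\sigma$, read $\sigma[v]$, and sample a transition from any state. We can read the length or any entry of the in-list or out-list of a state. An entry is a neighbor together with the transition probability, and lists are in arbitrary order. This covers all operations used in~\cite{BL}.
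\item \textbf{Sorted access.} In addition, in-lists are sorted by non-increasing transition probability, and we can read any entry $P(u,v)$.
\end{itemize}
Our upper bounds charge constant expected time for real arithmetic, dictionary operations, and uniform, exponential, Poisson or binomial variates~\cite{Devroye}. Our lower bounds count only accesses to the chain.

\subsection{Our Results}

The main theorem of~\cite{BL} gives average time $\widetilde O(\ell^{3/2}(\dbar/\delta)^{1/2})$, with a suppressed factor $1/\epsilon$. We replace it with tight bounds, expressed through
\[
\Phi(d):=\min\Big\{\frac1{\epsilon\delta},\ \Big(\frac{d}{\epsilon\delta}\Big)^{1/2},\ \Big(\frac d\delta\Big)^{2/3}\Big\},
\qquad
\Psi:=\min\Big\{\frac1{(\epsilon\delta)^{2/3}},\ \frac1\delta\Big\}.
\]
The lower bounds hold for all $\ell,d\ge4$ and all $\epsilon,\delta$ below absolute constants.

\begin{infthm}[See Theorems \ref{thm:time} and \ref{thm:lower}]
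With list access, MSTP-estimation takes average time $O(\ell\,\Phi(\dbar))$, even if an estimate is wanted for each length up to $\ell$. Every correct algorithm needs average time $\Omega(\ell\,\Phi(d))$ on some chain with $\dbar\le d$.
\end{infthm}

This improves the bound of~\cite{BL} by a factor of at least $\sqrt{\ell/\epsilon}$. It also shows that with list access no algorithm beats Monte Carlo once $\dbar\ge1/(\epsilon\delta)$. Sorted access removes this obstacle.

\begin{infthm}[See Theorems \ref{thm:dense} and \ref{thm:lower}]\label{inf:B}
With sorted access, the optimal average time is $\ell\min\{\Phi(\dbar),\Psi\}$, up to factors polylogarithmic in $n\ell/\delta$. In particular, additive error $\delta$ takes average time $\widetilde O(\ell/\delta)$ in every Markov chain.
\end{infthm}

If the source is fixed before the target is drawn, then $p$ has mean $1/n$, and the dependence on $\epsilon$ can disappear.

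\begin{infthm}[See Theorem \ref{thm:fixed}]
With list access and a fixed source, the optimal average time is $\Theta(\ell\min\{1/\delta,(\dbar/\delta)^{1/2}\})$ for constant $\epsilon$. On chains with $n\ge1/\delta$ the same is true for every $\epsilon\le1/2$.
\end{infthm}

Three finer questions remain open: the logarithms in Theorem~\ref{inf:B}, the case of a fixed source with $n<1/\delta$ and $\epsilon\to0$, and the optimal dependence on a small failure probability $p_f$. For the last, the median of $O(\log(2\ell/p_f))$ runs is accurate for all lengths at once with probability $1-p_f$, whereas~\cite{BL} pays only the square root of this logarithm.

\subsection{Earlier Approaches to MSTP-Estimation}

Monte Carlo achieves \eqref{eq:goal} in time $O(\ell/(\epsilon\delta))$. Bidirectional estimators reduce its variance by first pushing probability backwards from the target, as in Andersen et al.~\cite{Andersen}. They were developed for personalized PageRank~\cite{FastPPR,BiPPR}, extended to general chains in~\cite{BL}, and more recently applied to diagonally dominant linear systems~\cite{KWY}. We keep the residual identity and the averaging over targets used in~\cite{BL}. We know of no published improvement of its $\ell^{3/2}$ bound for general chains. The accelerated push method of Cui, Wei and Yang~\cite{CWY} is for undirected graphs.

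The closest work is by Bertram, Jensen, Thorup, Wang and Yan~\cite{BJTWY}. They study PageRank on unweighted directed graphs, with constant stopping probability and constant relative error. Leaving aside the option of reading the whole graph, they prove that the average complexity is $\widetilde\Theta(\min\{1/\delta,(\dbar/\delta)^{1/2}\})$. They also prove that sorted in-lists together with adjacency queries lower it to $\widetilde\Theta(\min\{\delta^{-2/3},(\dbar/\delta)^{1/2}\})$. The same authors study instance-optimality in~\cite{Instance}. In both papers the walks have constant expected length and the accuracy is constant, so the dependence on $\ell$ and $\epsilon$ is not addressed. The combination of queries in our sorted model, the exponent $2/3$ in $\Psi$, and the edge-swapping method in Theorem~\ref{thm:fixed} come from~\cite{BJTWY}.

Several of our tools are also known. Unbiased rounding of small residuals is the basis of RoundingPush, by Thorup, Wang, Wei and Yang~\cite{TWWY}. Our contribution is to use the rounding only to choose where to push, and to show that the resulting loss does not grow with $\ell$. The moment argument in Lemma~\ref{lem:moment} follows Khas'minskii~\cite{Khas}. Section~\ref{sec:dense} uses the voter model~\cite{HL}, the scanning of random prefixes of sorted in-lists from Wang et al.~\cite{RBS}, and the splitting method of rare-event simulation~\cite{KH}.

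\section{The Scouted MSTP-estimation Algorithm}\label{sec:sparse}

\subsection{Algorithm}

Fix a threshold $\theta\in(0,1]$. For a sparse vector $x$, we compute $Px$ by reading the in-lists of the states in $\supp x$. A \emph{scout} repeats this operation, rounding small entries at random.

\begin{algorithm}[ht]
\caption{SCOUT$(t,\ell,\theta)$}
\begin{algorithmic}[1]
\STATE $x_0\leftarrow e_t$
\FOR{$k=1,\dots,\ell$}
\STATE $x_k\leftarrow Px_{k-1}$
\STATE Replace each entry $x_k[v]\in(0,\theta)$ by $\theta$ with probability $x_k[v]/\theta$, and by $0$ otherwise
\ENDFOR
\RETURN the sets $\supp x_0,\dots,\supp x_\ell$
\end{algorithmic}
\end{algorithm}

The estimator pushes exactly at the places found by three scouts, and then samples the residuals along forward paths.

\begin{algorithm}[ht]
\caption{Scouted-MSTP$(\sigma,t,\ell,\theta,W)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Run three independent scouts, and let $A_k$ be the union of their sets $\supp x_k$
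\STATE Set $q_0=e_t$ and $r_0=0$. For $k=1,\dots,\ell$, let $q_k$ and $r_k$ be the restrictions of $Pq_{k-1}$ to $A_k$ and to $\cS\setminus A_k$
\STATE Set $R=\sum_{k\le\ell}r_k$, and $\hp^{\,k}\leftarrow\langle\sigma,q_k\rangle$ for $0\le k\le\ell$
\FOR{each of $W$ independent paths $V_0\sim\sigma,V_1,\dots,V_\ell$, and each $j$ with $R[V_j]>0$}
\STATE Draw $\nu=\lceil R[V_j]/\theta\rceil$ independent indices, each equal to $i$ with probability $r_i[V_j]/R[V_j]$
\STATE For each drawn index $i\le\ell-j$, add $R[V_j]/(\nu W)$ to $\hp^{\,i+j}$
\ENDFOR
\RETURN $\hp^{\,0},\dots,\hp^{\,\ell}$
\end{algorithmic}
\end{algorithm}

\subsection{Some Intuition for Scouting}

Pushing only the residuals above $\theta$ can leave a residual close to $\theta$ at every level. One path may then collect $\ell\theta$ in total, and this is the source of the extra $\sqrt\ell$ in~\cite{BL}. A scout sometimes follows a small residual, so it can discover a route on which many small residuals add up.

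Rounding $\ell$ times might seem to accumulate error in the same way. However, rounding never lifts an entry above $\theta$, and multiplication by $P$ only takes averages. Hence the excess created by rounding is at most $\theta$ at every state and level. Since rounding is unbiased, the expected loss is at most $\theta$ as well. Using three scouts turns this first-moment bound into a second-moment bound.

\subsection{Performance Analysis}

Throughout, $V_0,V_1,\dots$ is a path of the chain, independent of the scouts, and $\cF_j$ denotes its history up to time $j$.

\begin{lemma}\label{lem:scout}
For one scout, any state $v$ and any $k\le\ell$:
\begin{enumerate}[nosep,label=(\alph*)]
\item $\PP[v\in\supp x_k]\le h_k[v]/\theta$;
\item $\PP[V_k=t\text{ and }V_j\notin\supp x_{k-j}\text{ for some }j\le k\mid V_0=v]\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rounding is unbiased, so $\EE x_k=h_k$. Every nonzero entry of $x_k$ is at least $\theta$, which gives (a).

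Given the scout, let $a_k[v]$ be the probability that a path from $v$ has $V_j\in\supp x_{k-j}$ for all $j\le k$. Such a path ends at $t$. We claim that always $x_k[v]\le a_k[v]+\theta$. This is clear if $k=0$ or $x_k[v]\le\theta$. Otherwise $v\in\supp x_k$ and its entry was not rounded. By induction, and because the rows of $P$ sum to one,
\[
x_k[v]=(Px_{k-1})[v]\le(Pa_{k-1})[v]+\theta=a_k[v]+\theta .
\]
The probability in (b) is $h_k[v]-\EE a_k[v]=\EE[x_k[v]-a_k[v]]\le\theta$.
\end{proof}

Let $g_k=h_k-q_k$. Then $g_0=0$ and $g_k=Pg_{k-1}+r_k$, which gives the residual identity of~\cite{BL}:
\begin{equation}\label{eq:inv}
g_k=\sum_{j=0}^kP^jr_{k-j}.
\end{equation}
Given the scouts, $g_k[v]$ is the probability that a path from $v$ has $V_k=t$ and $V_j\notin A_{k-j}$ for some $j$. Therefore, by Lemma~\ref{lem:scout}(b),
\begin{equation}\label{eq:gap}
0\le g_k[v]\le h_k[v],\qquad \EE g_k[v]\le\theta .
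\end{equation}

\begin{lemma}\label{lem:moment}
Let $V_0\sim\sigma$ and $S_k=\sum_{j=0}^kr_{k-j}[V_j]$. Then $\EE S_k\le\min\{p^k,\theta\}$ and $\EE S_k^2\le10\,\theta\min\{p^k,\theta\}$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:inv} and \eqref{eq:gap}. For the second, put $H_j=h_{k-j}[V_j]$ and $\chi=\one\{V_k=t\}$. We have $S_k^2\le2\sum_jr_{k-j}[V_j]\sum_{i\ge j}r_{k-i}[V_i]$. Given the scouts and $\cF_j$, the inner sum has mean $g_{k-j}[V_j]\le H_j$. Under the same conditioning, $r_{k-j}[V_j]$ is the probability that $\chi=1$ and $j$ is the last index with $V_j\notin A_{k-j}$. These events are disjoint for different $j$, so
\begin{equation}\label{eq:tail}
\EE S_k^2\le2\sum_j\EE\big[r_{k-j}[V_j]H_j\big]\le2\int_0^\infty\PP\big[\chi=1\text{ and }\exists j:\ H_j>z,\ V_j\notin A_{k-j}\big]\,dz .
\end{equation}

Fix $z>0$. Say that a scout \emph{misses} $j$ if $H_j>z$ and $V_j\notin\supp x_{k-j}$. Given the path, let $\alpha_j$ be the probability that $j$ is the first index missed by one scout, and let $f=\sum_j\alpha_j\le1$. The event in \eqref{eq:tail} requires each of the three scouts to miss some index, so its probability is at most $\EE[\chi f^3]$.

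The variable $\alpha_j$ is determined by $\cF_j$, and it vanishes unless $\EE[\chi\mid\cF_j]=H_j>z$. By the Markov property and Lemma~\ref{lem:scout}(b), $\EE[\chi\sum_{i\ge j}\alpha_i\mid\cF_j]\le\theta$. Hence for every $X\ge0$ determined by $\cF_j$,
\[
\EE\Big[X\alpha_j\,\chi\sum_{i\ge j}\alpha_i\Big]\le\theta\,\EE[X\alpha_j]\le\frac\theta z\,\EE[X\alpha_j\,\chi].
\]
Now $f^3\le6\sum_{j_1\le j_2\le j_3}\alpha_{j_1}\alpha_{j_2}\alpha_{j_3}$. We apply the last inequality to remove the sum over $j_3$, and again to remove the sum over $j_2$. Together with $f\le1$, this gives
\[
\EE[\chi f^3]\le\min\{1,6\theta^2/z^2\}\,\EE[\chi f]\le\min\{1,6\theta^2/z^2\}\min\{p^k,\theta\}.
\]
The first factor integrates to $2\sqrt6\,\theta$, and $4\sqrt6<10$.
\end{proof}

We can now bound the variance and the cost for each individual target. Let $d^{in}(v)$ be the in-degree of $v$, and let $C_t=\sum_{k\le\ell}\sum_v(1+d^{in}(v))h_k[v]$.

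\begin{theorem}\label{thm:var}
For every $P,\sigma,t$, every $\theta\in(0,1]$ and every integer $W\ge1$, Algorithm~\ref{alg:main} runs in expected time $O(C_t/\theta+\ell W)$. For each $k\le\ell$, its output satisfies $\hp^{\,k}\ge0$, $\EE\hp^{\,k}=p^k$ and
\[
\Var\hp^{\,k}\le11\,\theta\min\{p^k,\theta\}/W .
\]
\end{theorem}

\begin{proof}
Condition on the scouts and on one path. Step $j\le k$ adds to $W\hp^{\,k}$ a binomial variable scaled by $R[V_j]/\nu\le\theta$. This contribution has mean $r_{k-j}[V_j]$ and variance at most $\theta r_{k-j}[V_j]$. So the whole path contributes with mean $S_k$ and variance at most $\theta S_k$.

By \eqref{eq:inv}, $\hp^{\,k}$ has mean $p^k$ for \emph{every} outcome of the scouts. Its variance is therefore its expected variance given the scouts, which is at most $(\EE S_k^2+\theta\,\EE S_k)/W$. Lemma~\ref{lem:moment} gives the stated bound. The running time has two parts.

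\noindent\textbf{Reverse work.} Lines 1--3 take time $O(\ell+\sum_k\sum_{v\in A_k}(1+d^{in}(v)))$. This includes building, for each state, an alias table~\cite{Devroye} over its nonzero residuals. By Lemma~\ref{lem:scout}(a), the expectation is $O(\ell+C_t/\theta)$.

\noindent\textbf{Forward work.} With these tables, a path costs $O(\ell+\sum_jR[V_j]/\theta)$. We have $\EE\sum_jR[V_j]=\sum_{i,j\le\ell}\EE\langle\sigma,P^jr_i\rangle$. By \eqref{eq:inv}, the terms with $i+j=k$ sum to $\EE\langle\sigma,g_k\rangle$ if $k\le\ell$, and to at most $\EE\langle\sigma,P^{k-\ell}g_\ell\rangle$ if $k>\ell$. By \eqref{eq:gap}, each of these $2\ell+1$ sums is at most $\theta$. A path thus costs $O(\ell)$ in expectation.
\end{proof}

To choose the parameters, define
\[
N(\theta)=\min\Big\{\frac{\theta}{\epsilon\delta},\frac{\theta^2}{\delta^2}\Big\},\qquad
\theta_d=\max\{(d\epsilon\delta)^{1/2},(d\delta^2)^{1/3}\},\qquad
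\theta_*=\max\{(\epsilon\delta)^{1/3},\delta^{1/2}\}.
\]
The function $N$ is increasing, and substitution gives
\begin{equation}\label{eq:balance}
N(\theta_d)=d/\theta_d,\qquad N(\min\{\theta_d,1\})=\Phi(d),\qquad N(\theta_*)=\theta_*^{-2}=\Psi .
\end{equation}

\begin{theorem}\label{thm:time}
With list access, one can compute in average time $O(\ell\,\Phi(\dbar))$ unbiased estimates of $p^0,\dots,p^\ell$ such that, for each $k$, the error is below $\max\{\epsilon p^k,\delta\}$ with probability at least $3/4$.
\end{theorem}

\begin{proof}
If $\theta_{\dbar}\ge1$, use Monte Carlo with $\lceil4/(\epsilon\delta)\rceil$ paths. Otherwise run Algorithm~\ref{alg:main} with $\theta=\theta_{\dbar}$ and $W=\lceil44N(\theta)\rceil$. In both cases the variance is at most $\frac14\max\{\epsilon p^k\delta,\delta^2\}\le\frac14\max\{\epsilon p^k,\delta\}^2$, and Chebyshev's inequality gives the accuracy. For fixed $v$ and $k$, the values $h_k[v]$ sum to one over all targets. So $C_t$ has average $(\ell+1)(1+\dbar)$, and \eqref{eq:balance} gives the running time.
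\end{proof}

\section{MSTP-estimation in Dense Chains}\label{sec:dense}

\subsection{Algorithm}

We now assume sorted access, and we cannot afford to read whole in-lists. The reverse work computes only a rough approximation of all the values $h_k[v]$, by simulating a voter model. Put $\tau=\ln(2\ell)$.

\begin{algorithm}[ht]
\caption{VOTER$(t,\ell)$}
\begin{algorithmic}[1]
\STATE $B_0\leftarrow\{t\}$, and $B_k\leftarrow\emptyset$ for $k\ge1$
\FOR{$k=1,\dots,\ell$}
\STATE For each $v\in B_{k-1}$, draw $E_v\sim\mathrm{Exp}(1)$ and read the prefix of its in-list with $P(u,v)\ge E_v/\tau$
\STATE For each $u$ found, let $T_u\le\tau$ be the least value $E_v/P(u,v)$ among its entries in these prefixes
\STATE For each such $u$, sample a transition from $u$ at each tick of a rate-one Poisson clock on $[0,T_u]$, stopping if one lands outside $B_{k-1}$. If none does, add $u$ to $B_k$
\ENDFOR
\RETURN $B_0,\dots,B_\ell$
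\end{algorithmic}
\end{algorithm}

The forward work simulates weighted particles, using more of them at states from which the target is more likely. Each particle has a state and an integer label $i\ge0$, and its weight is $w_i=\theta^24^{-i}$. Algorithm~\ref{alg:dense} specifies the law of the process, with all draws independent. Lemma~\ref{lem:sim} shows how to sample it quickly.

\begin{algorithm}[ht]
\caption{Splitting-MSTP$(\sigma,t,\ell,\theta)$}\label{alg:dense}
\begin{algorithmic}[1]
\STATE Run VOTER $K=\lceil20\,\theta^{-1}\ln(40n(\ell+1))\rceil$ times. Let $\hh_k[v]$ be the fraction of runs with $v\in B_k$, divided by $c_k=(1-\frac1{2\ell})^k$
\STATE Define the \emph{level} of $v$ at time $j$ as $\lambda_j[v]=\lfloor\log_2(1+\hh_{\ell-j}[v]/\theta)\rfloor$
\STATE At each $v$, create $\mathrm{Poisson}(\sigma[v]/w_{\lambda_0[v]})$ particles with label $\lambda_0[v]$
\FOR{$j=0,\dots,\ell-1$, and each particle present at time $j$, with state $u$ and label $i$}
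\STATE \textbf{Move:} draw $v\sim P(u,\cdot)$. If $|\lambda_{j+1}[v]-i|\le3$, move the particle to $v$; otherwise delete it
\STATE \textbf{Births:} at every $v$ with $|\lambda_{j+1}[v]-i|\ge4$, create $\mathrm{Poisson}(P(u,v)w_i/w_{\lambda_{j+1}[v]})$ particles for time $j+1$, with label $\lambda_{j+1}[v]$
\ENDFOR
\RETURN the total weight at $t$ at time $\ell$
\end{algorithmic}
\end{algorithm}

\subsection{Performance Analysis}

Let $M_t=\sum_{k\le\ell}\|h_k\|_1$. Its average over targets is $\ell+1$, whatever the degrees are.

\begin{lemma}\label{lem:voter}
One run of VOTER takes expected time $O(\ell+\tau M_t)$. Moreover $\EE\hh_k=h_k$, and with probability at least $19/20$,
\begin{equation}\label{eq:good}
\tfrac23\,\theta\,2^{\lambda_j[v]}\le h_{\ell-j}[v]+\theta\le4\,\theta\,2^{\lambda_j[v]}\qquad\text{for all }j,v .
\end{equation}
\end{lemma}

\begin{proof}
Condition on $B_{k-1}$, fix $u$, and let $y=P(u,B_{k-1})$. The minimum of $E_v/P(u,v)$ over $v\in B_{k-1}$ is exponential with rate $y$. The state $u$ is found exactly when this minimum is at most $\tau$, and the minimum is then $T_u$. Transitions landing outside $B_{k-1}$ arrive independently at rate $1-y$. So $u$ joins $B_k$ with probability
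\[
\int_0^\tau ye^{-ys}e^{-(1-y)s}\,ds=y\Big(1-\frac1{2\ell}\Big).
\]
By induction, $\PP[u\in B_k]=c_kh_k[u]$, and $c_k\ge1/2$.

In expectation $u$ appears in at most $\tau y$ prefixes. The expected number of transitions drawn from $u$ is at most $\int_0^\tau\tau ye^{-ys}e^{-(1-y)s}ds\le\tau y$, because $\PP[s\le T_u\le\tau]\le\tau ye^{-ys}$. Each $v\in B_{k-1}$ costs a further $O(1)$. Summing over states and levels gives the time bound.

Finally, write $h=h_k[v]$ and $a=Kc_k(h+\theta)/2$. By Bernstein's inequality,
\[
\PP\big[|\hh_k[v]-h|>(h+\theta)/2\big]\le2\exp\Big(-\frac{a^2}{2Kc_kh+2a/3}\Big)\le2e^{-a/5}\le2e^{-K\theta/20}.
\]
By a union bound, with probability at least $19/20$ every ratio $(\hh_k[v]+\theta)/(h_k[v]+\theta)$ lies in $[1/2,3/2]$. This implies \eqref{eq:good}.
\end{proof}

\begin{lemma}\label{lem:particles}
Condition on $\hh$. The expected total weight is one at every time, and the output has mean $p$. If \eqref{eq:good} holds, its variance is at most $1024\,\theta^4\ln(1+p/\theta)$.
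\end{lemma}

\begin{proof}
Attach labels to a single path with $V_0\sim\sigma$, as follows. Let $I_0=\lambda_0[V_0]$. Let $I_{j+1}=I_j$ if $|\lambda_{j+1}[V_{j+1}]-I_j|\le3$, and $I_{j+1}=\lambda_{j+1}[V_{j+1}]$ otherwise. By induction on $j$, the expected weight with state $v$ and label $i$ at time $j$ is $\PP[V_j=v,I_j=i]$. This proves both claims about means.

An \emph{epoch} is a maximal time interval on which $I_j$ is constant. Let the epochs start at $0=s_0<\dots<s_J\le\ell$. Put $H_j=h_{\ell-j}[V_j]$ and $Z_j=H_j+\theta$; both are martingales. Let $G_j$ be the sum of $w_ih_{\ell-j}[u]$ over the particles $(u,i)$ at time $j$. Then $G_j$ is also a martingale, and $G_\ell$ is the output. Adding the variances of all the independent births and moves, and using the formula for the expected weights, we get
\begin{equation}\label{eq:vardec}
\Var G_\ell=\EE\sum_{a=0}^Jw_{I_{s_a}}H_{s_a}^2+\EE\sum_{j<\ell}w_{I_j}\Var\big(H_{j+1}\one\{I_{j+1}=I_j\}\mid\cF_j\big).
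\end{equation}

\noindent\textbf{One epoch.} Condition on the path up to the start $s$ of an epoch with label $i$. For $j\ge s$, let $Y_j=H_j$ while the epoch lasts, and $Y_j=0$ afterwards. By \eqref{eq:good}, $0\le Y_j\le U:=32\,\theta2^i$. Also $\overline Y_j:=\EE[Y_{j+1}\mid\cF_j]\le Y_j$. Hence
\[
\Var(Y_{j+1}\mid\cF_j)\le\EE[Y_{j+1}^2\mid\cF_j]-Y_j^2+2U(Y_j-\overline Y_j).
\]
In expectation the right side telescopes, over $s\le j<\ell$, to $\EE[Y_\ell^2-2UY_\ell]+2UH_s-H_s^2\le2UH_s-H_s^2$. The epoch therefore contributes at most
\[
2UH_sw_i=64\,\theta^32^{-i}H_s\le256\,\theta^4H_s/Z_s
\]
to the two sums in \eqref{eq:vardec}, where we used $Z_s\le4\theta2^i$. It follows that $\Var G_\ell\le256\,\theta^4\,\EE[H_0/Z_0+J]$. By Jensen's inequality, $\EE[H_0/Z_0]\le p/(p+\theta)\le\ln(1+p/\theta)$.

\noindent\textbf{The number of epochs.} Set $s_a=\ell$ for $J<a\le\ell+1$, and let $Q_a=Z_{s_{a+1}}/Z_{s_a}$. Optional stopping gives $\EE Q_a=1$. For $a<J$, the levels at times $s_a$ and $s_{a+1}$ differ by at least $4$. Then \eqref{eq:good} gives $Q_a\notin(3/8,8/3)$, so $Q_a-1-\ln Q_a\ge1/3$. As $x-1-\ln x\ge0$ for all $x>0$,
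\[
\tfrac13\EE J\le\sum_{a=0}^{\ell}\EE[Q_a-1-\ln Q_a]=\EE\ln(Z_0/Z_\ell)\le\ln(1+p/\theta).
\]
The last step uses $Z_\ell\ge\theta$ and Jensen's inequality. Combining the two parts proves the lemma.
\end{proof}

The number of particles can be far larger than our time budget. At each label, however, we may work either with individual particles or with pairs of states, and one of the two choices is always cheap enough.

\begin{lemma}\label{lem:sim}
The particle process can be sampled in expected time $O((\ell+M_t)/\theta^2)$.
\end{lemma}

\begin{proof}
Call $v$ \emph{marked} at time $j$ if $\lambda_j[v]\ge1$. In that case $2^{\lambda_j[v]}\le2\hh_{\ell-j}[v]/\theta$, so
\begin{equation}\label{eq:marked}
\EE\big[2^{\lambda_j[v]}\one\{v\text{ is marked at time }j\}\big]\le2h_{\ell-j}[v]/\theta .
\end{equation}
Let $\Lambda_j$ be the sum of $2^{\lambda_j[v]}$ over the marked states. Then $\EE\sum_j\Lambda_j\le2M_t/\theta$.

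Condition on $\hh$. The number $n_i$ of particles with label $i$ at a given time has mean at most $1/w_i=4^i/\theta^2$. We store one count for each occupied pair (state, label). A marked state carries at most seven labels, and an unmarked state carries only labels $i\le3$. So there are $O(\theta^{-2}+\Lambda_j)$ occupied pairs in expectation. In each step we build an alias table that picks an occupied pair with probability proportional to its total weight. Let $\omega$ be the sum of all current weights; it has mean one.

\noindent\textbf{Initialization.} Draw the count at each marked state directly. For the rest, take $\mathrm{Poisson}(\theta^{-2})$ samples from $\sigma$ and keep the unmarked ones.

\noindent\textbf{Moves.} Particles with labels $i\le3$ are moved one at a time, at expected cost $O(\theta^{-2})$. For $i\ge4$, let $a_{j,i}$ count the states whose level at time $j$ is within $3$ of $i$; all of them are marked. One option is to move the $n_i$ particles one at a time. The other is to read the $a_{j,i}a_{j+1,i}$ relevant entries of $P$, and draw a multinomial vector for each occupied state by successive binomials. The cheaper option costs, up to a constant,
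\[
\min\{n_i,\ a_{j,i}a_{j+1,i}\}\le\sqrt{n_i}\,(a_{j,i}+a_{j+1,i}).
\]
We have $\EE\sqrt{n_i}\le2^i/\theta$ and $\sum_{i\ge4}2^ia_{j,i}\le16\Lambda_j$. The expected cost over all $i\ge4$ is thus $O((\Lambda_j+\Lambda_{j+1})/\theta)$.

\noindent\textbf{Births at unmarked states.} Make $\mathrm{Poisson}(\omega/\theta^2)$ trials. Each picks a pair $(u,i)$ from the table and samples $v\sim P(u,\cdot)$. It creates a particle at $v$ if $\lambda_{j+1}[v]=0$ and $i\ge4$. The expected cost is $O(\theta^{-2})$.

\noindent\textbf{Births at a marked state $v$.} Let $\lambda=\lambda_{j+1}[v]$ and $\gamma=\theta2^{-\lambda}$. Read the prefix of the in-list of $v$ with $P(u,v)>\gamma$. For each occupied pair at such a state $u$, draw its births as a single Poisson variate. For the remaining states, make $\mathrm{Poisson}(\gamma\omega/w_\lambda)$ trials. Each picks $(u,i)$ from the table and reads $P(u,v)$. If $P(u,v)\le\gamma$ and $|i-\lambda|\ge4$, it creates a particle with probability $P(u,v)/\gamma$. Since $\gamma/w_\lambda=2^\lambda/\theta$, the expected number of trials over all marked $v$ is $\Lambda_{j+1}/\theta$.

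By Poisson thinning, all the birth counts are independent and have the required means. Apart from reading the prefixes, step $j$ costs $O(\theta^{-2}+(\Lambda_j+\Lambda_{j+1})/\theta)$ in expectation. The prefix at $v$ has length at most $\sum_uP(u,v)2^\lambda/\theta$. Averaging over $\hh$ with \eqref{eq:marked}, the prefixes in step $j$ have expected total length at most $2\theta^{-2}\|Ph_{\ell-j-1}\|_1=2\theta^{-2}\|h_{\ell-j}\|_1$. Summing over $j$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:dense}
Let $\Psi'=\min\{(\epsilon\delta)^{-2/3},\,\delta^{-1}\sqrt{\ln(2/\delta)}\}$. With sorted access, there is a correct algorithm with expected time $O\big((\ell+M_t)(\Psi'+\log^4(2n\ell))\big)$ for every $P,\sigma,t$. Its average time is $O\big(\ell(\Psi'+\log^4(2n\ell))\big)$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:dense} with $\theta=c/\sqrt{\Psi'}$, where $c\le1$ is a small absolute constant. Since $\theta\ge c\delta$, the variance bound of Lemma~\ref{lem:particles} is at most $1024\min\{\theta^3p,\ \theta^4\ln(2/(c\delta))\}$. If the first term attains $\Psi'$, then $\theta^3p=c^3\epsilon p\delta$. If the second does, then $\theta^4=c^4\delta^2/\ln(2/\delta)$. In both cases, for small $c$, the variance is at most $\frac15\max\{\epsilon p,\delta\}^2$. The failure probability is therefore at most $1/20+1/5=1/4$.

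By Lemmas~\ref{lem:voter} and~\ref{lem:sim}, the expected time is $O((\ell+M_t)(\theta^{-2}+\theta^{-1}\log^2(2n\ell)))$. To finish, use $\theta^{-1}\log^2(2n\ell)\le\theta^{-2}+\log^4(2n\ell)$.
\end{proof}

\section{Lower Bounds for MSTP-estimation}

\subsection{General Sources}

One construction serves both access models and all regimes of $\Phi$ and $\Psi$. It hides the bias of a coin in a chain with $\Theta(\ell)$ layers, so that one access reveals only $O(1)$ tosses on average.

\begin{lemma}\label{lem:lower}
Let $\ell\ge4$ and $\delta\le\epsilon\le1/40$. Let $b,D,\kappa$ be positive integers with $D\le b\le1/(320\delta)$ and $bD\kappa\ge2N(1/b)$. Every correct algorithm with list access has average time $\Omega(\ell N(1/b))$ on some chain with $\dbar\le4D\kappa$, with a single source state for each target. If $\kappa=1$, the same holds with sorted access.
\end{lemma}

\begin{proof}
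\textbf{The chain.} Let $L=\lfloor\ell/2\rfloor-1\ge\ell/5$. The \emph{core} states are the triples $(j,x,c)$ with $0\le j\le L$, $x\in\mathbb Z_b$ and $c\in\{0,1\}$. For each $j<L$, $x\in\mathbb Z_b$ and $i\in\{1,\dots,D\}$ there is a \emph{cell} $(j,x,i)$ holding $\kappa$ bits. Each layer thus has $m=bD\kappa$ bits. From $(j,x,c)$ with $j<L$, the chain picks $i$ uniformly, picks a uniform bit $\xi$ of cell $(j,x,i)$, and moves to $(j+1,x+i,c\oplus\xi)$.

The states $(L,x,0)$ lead to an absorbing sink, and the states $(L,x,1)$ lead to a hub. The hub leads uniformly into one of $b$ disjoint \emph{tails}, each a directed path of $L$ states leading to the sink. Finally, an entry path of $\ell$ states leads to $(0,x,0)$ with $x$ uniform. There are at most $12bL$ states, of which $bL$ lie on tails.

If $t$ is the $i$th state of a tail, its source is the entry state that is $\ell-L-1-i\ge1$ steps before layer $0$. Then $p=F/b$, where $F$ is the probability that $c=1$ in layer $L$.

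We now add noise, with $\eta=\delta/(2\ell)$. Take $D\kappa+1$ copies of this chain, all sharing the same bits. In each step, with probability $\eta$, jump to the same state in a uniformly chosen other copy. Otherwise move as above, but use $1-\xi$ in place of $\xi$ with probability $\eta$. With source and target in the same copy, $|p-F/b|\le2\eta\ell=\delta$. The set of nonzero entries of $P$ no longer depends on the bits, and $\dbar\le D\kappa+2D+1\le4D\kappa$.

\noindent\textbf{An estimate reveals the bias.} Put $\rho=\min\{1/8,b\delta/\epsilon\}$ and $\Delta=40b\delta$. The hypotheses give $\Delta\le\rho$, and
\begin{equation}\label{eq:ratio}
N(1/b)/12800\le\rho/\Delta^2\le N(1/b)/1600 .
\end{equation}
Let the bits be independent with mean $\beta$, which is either $\beta_0=\rho/L$ or $\beta_1=(\rho+\Delta)/L$. Then $\EE F=\mu(\beta):=(1-(1-2\beta)^L)/2\le2\rho$. Since $\mu'\ge L/2$ on $[0,1/(4L)]$, we have $\mu(\beta_1)-\mu(\beta_0)\ge\Delta/2$.

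A noiseless path consults a given bit with probability $1/m$, so changing that bit changes $F$ by at most $1/m$. The Efron--Stein inequality gives $\Var F\le Lm\beta/m^2\le2\rho/m$. By Chebyshev's inequality, \eqref{eq:ratio} and $m\ge2N(1/b)$, we have $|F-\mu(\beta)|<\Delta/8$ with probability at least $24/25$. If this event and \eqref{eq:goal} both hold, then $F\le3\rho$ and
\[
|b\hp-F|<\epsilon F+2b\delta\le5b\delta=\Delta/8 .
\]
So comparing $b\hp$ with the midpoint of $\mu(\beta_0)$ and $\mu(\beta_1)$ identifies $\beta$ with probability at least $2/3$.

The relative entropy of $\mathrm{Bernoulli}(\beta_0)$ with respect to $\mathrm{Bernoulli}(\beta_1)$ is at most $(\beta_1-\beta_0)^2/(\beta_1(1-\beta_1))\le2\Delta^2/(L\rho)$. By the chain rule, any adaptive test with success probability $2/3$ must read $\Omega(L\rho/\Delta^2)=\Omega(\ell N(1/b))$ bits in expectation under $\beta_0$.

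\noindent\textbf{An access reads few bits.} Sampling a transition needs at most one bit, and reading a list length needs none.

For list access, order each list uniformly at random, independently of everything else. A list has at least $D\kappa$ entries. At most $2D$ of them depend on the bits, each on a single cell, and the whole list depends on at most $D\kappa$ bits. While less than half of a list has been read, a new position holds such an entry with conditional probability at most $4/\kappa$. It therefore costs at most $4$ bits in expectation. Once half of the list has been read, we read all its bits, and charge at most $2$ bits to each earlier access to that list. So the expected number of bits read is at most $6$ times the expected number of accesses.

For sorted access with $\kappa=1$, each entry of $P$ depends on at most one bit. An in-list that depends on the bits consists, in sorted order, of three blocks of $D$ entries. Their probabilities are $(1-\eta)^2/D$, $\eta/D$ and $(1-\eta)\eta/D$. The middle block comes from the other copies, and each outer block has one entry per cell. Order the outer blocks by cell, and use fixed orders elsewhere. Then every access needs at most one bit.

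In both cases, under $\beta_0$, each tail target requires $\Omega(\ell N(1/b))$ accesses in expectation. At least a twelfth of all states lie on tails. Hence some fixed choice of bits and list orders gives the claimed average.
\end{proof}

\begin{theorem}\label{thm:lower}
There is an absolute constant $\delta_0>0$ such that the following holds for all $\ell,d\ge4$ and all $\delta\le\epsilon\le1/40$ with $\delta\le\delta_0$. Every correct algorithm has, on some chain with $\dbar\le d$, average time $\Omega(\ell\,\Phi(d))$ with list access, and $\Omega(\ell\min\{\Phi(d),\Psi\})$ with sorted access.
\end{theorem}

\begin{proof}
Let $\theta=\min\{\theta_d,1\}$ for list access and $\theta=\min\{\theta_d,\theta_*\}$ for sorted access. By \eqref{eq:balance}, the claimed bound is $\Omega(\ell N(\theta))$, and $N(\theta)\le d/\theta$. Set $b=\lceil4/\theta\rceil\le5/\theta$ and $D=\min\{b,\lfloor d/4\rfloor\}$. Then $N(\theta)/25\le N(1/b)\le N(\theta)/4$. Also $\theta\ge\delta^{2/3}$, so $b\delta\le5\delta^{1/3}\le1/320$ if $\delta_0$ is small enough.

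For list access take $\kappa=\lfloor d/(4D)\rfloor$, so that $bD\kappa\ge bd/8\ge d/(2\theta)$. For sorted access take $\kappa=1$; here $bD\ge\min\{16/\theta^2,d/(2\theta)\}$, and also $N(\theta)\le\theta^{-2}$. In both cases $4D\kappa\le d$ and $bD\kappa\ge N(\theta)/2\ge2N(1/b)$, so Lemma~\ref{lem:lower} applies.
\end{proof}

\subsection{A Fixed Source}

\begin{theorem}\label{thm:fixed}
Let $\ell,d\ge4$, $\delta\le1/16$ and $\epsilon\le1/2$. Consider list access, with the same source for all targets. Over chains with $\dbar\le d$ and $n\ge1/\delta$, the optimal average time is $\Theta(\ell\min\{1/\delta,\sqrt{d/\delta}\})$. For constant $\epsilon$, the restriction $n\ge1/\delta$ can be dropped.
\end{theorem}

\begin{proof}
\textbf{Upper bound.} Let $\theta=\min\{1,\sqrt{d\delta}\}$. We use Algorithm~\ref{alg:main}, or Monte Carlo if $\theta=1$. Either has variance at most $11\theta p/W$. A first run with $W=\lceil176\,\theta/\delta\rceil$ returns an unbiased estimate $\widetilde p\ge0$ of variance at most $p\delta/16$. The event $\widetilde p+\delta<p/2$ requires $p>2\delta$, and then has probability at most $\delta/(4p)<1/8$. Outside this event, a second run with $W=\lceil176\,\theta(\widetilde p+\delta)/\delta^2\rceil$ has variance at most $\delta^2/8$. Its error is thus below $\delta$ with overall probability at least $3/4$.

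For a random target, $\EE\widetilde p=1/n\le\delta$. The average time is therefore $O(\ell(d/\theta+\theta/\delta))$, or $O(\ell/\delta)$ if $\theta=1$. For constant $\epsilon$ and arbitrary $n$, use Theorem~\ref{thm:time}.

\noindent\textbf{Lower bound.} We spread the edge swap of~\cite{BJTWY} over $L=\lfloor\ell/2\rfloor-1$ time steps. Let $D=\lfloor d\rfloor-2$, $b=\lceil(D\delta)^{-1/2}\rceil$ and $m=\lfloor1/(2b\delta)\rfloor$. Then $1\le m\le bD$ and $m=\Omega(\min\{1/\delta,\sqrt{d/\delta}\})$.

The chain is the simple random walk on the following directed graph. The source leads into $m$ disjoint paths $u_{1,a}\to\dots\to u_{L+1,a}$, which lead to an absorbing sink. A \emph{gadget} consists of $b$ inbound paths of $\ell$ states merging at a hub, and $b$ tails of $L$ states going from that hub to the sink. There are also $D$ \emph{feeder} states, each with an edge to every inbound state of every gadget. Take so many gadgets that $n\ge1/\delta$ and an eighth of all states lie on tails. Then $\dbar\le D+2\le d$, and $p=0$ for every tail target.

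Let $t$ be the $i$th state of a tail. Assign to each $a\le m$ a different pair consisting of a feeder $f_a$ and an inbound path in the gadget of $t$. For $1\le j\le L$, let $v_{j,a}$ be the state of that path at distance $\ell-i-j-1\ge1$ from the hub. The \emph{swap} $(j,a)$ replaces the edges $u_{j,a}\to u_{j+1,a}$ and $f_a\to v_{j,a}$ by $u_{j,a}\to v_{j,a}$ and $f_a\to u_{j+1,a}$, in the same list positions. It preserves all degrees and makes $p=1/(mb)\ge2\delta$.

A correct algorithm outputs a value below $\delta$ with probability at least $3/4$ before the swap, and at most $1/4$ after it. Simulate each sampled transition by reading a random out-list entry, and run both inputs with the same randomness. The run on the original chain must then read an entry changed by the swap with probability at least $1/2$. The $Lm$ swaps change disjoint sets of entries. So on the original chain every tail target needs at least $Lm/2$ accesses in expectation.
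\end{proof}

\section{Applications of the Improved Estimators}

\begin{itemize}[leftmargin=*]
\item \textbf{Stationary Probabilities:} Suppose that after $\tau_{mix}$ steps the probability of each state is within $\delta$ of its stationary value. Theorem~\ref{thm:time} then estimates the stationary probability of $t$, up to constant relative error and additive error $O(\delta)$, in average time $O(\tau_{mix}(\dbar/\delta)^{1/2})$. The corresponding bound in~\cite{BL} grows as $\tau_{mix}^{3/2}$.

\item \textbf{Graph Diffusions:} Let $f=\sum_{k\le\ell}a_kp^k$, where $a_k\ge0$ and $\sum_ka_k\le1$; a truncated heat kernel is an example. By Theorem~\ref{thm:var}, the triangle inequality for standard deviations and concavity, $\sum_ka_k\hp^{\,k}$ has variance at most $11\,\theta\min\{f,\theta\}/W$. So $f$ can be estimated within $\max\{\epsilon f,\delta\}$ in average time $O(\ell\,\Phi(\dbar))$, with no union bound over lengths.

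\item \textbf{Worst-case Targets:} If $P$ is doubly stochastic, then $\|h_k\|_1=1$ for every $k$ and $t$. In this case the average bound of Theorem~\ref{thm:dense} holds for every target. The bound of Theorem~\ref{thm:time} also holds for every target, with the maximum in-degree used in place of $\dbar$.
\end{itemize}

\end{document}
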